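# Sharp stability for the general affine isocapacitary inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Ye proved that ellipsoids minimize the general $p$-affine capacity $C_{p,\tau}$ among compact sets of given volume. We show that the deficit controls the square of the distance to ellipsoids, for all $1\le p<n$ and uniformly in $\tau\in[-1,1]$. The exponent $2$ is optimal. Stability was previously known for $\tau=0$ and $p>1$, with exponent $1680(n+p)$ unless $p=2$. Our theorem also covers all higher order affine capacities. The proof establishes sharp quantitative forms of the $L_p$ Petty projection inequality and of the isocapacitary inequality for an arbitrary convex gauge.

## 1. Introduction

Let $n\ge2$. We write $B$ for the unit ball of $\mathbb R^n$, $\omega_n=|B|$ for its volume, and $\sigma$ for the uniform probability measure on $S=\partial B$. Let $\mathcal K_0$ be the class of convex bodies with the origin in their interior, and let $h_W$ be the support function of $W$. For sets of positive finite volume put
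$$
\mathcal A(K,L)=\min_{x}\frac{|K\triangle(x+rL)|}{|K|}\quad\big(r=(|K|/|L|)^{1/n}\big),\qquad
\mathcal A(K)=\inf_{E\text{ ellipsoid}}\mathcal A(K,E).
$$
The quantity $\mathcal A(\cdot,\cdot)$ is symmetric, is at most $2$, and satisfies the triangle inequality.

### Known results

For $1\le p<n$ and $|\tau|\le1$, let $\varphi_\tau(t)^p=\frac{1+\tau}2t_+^p+\frac{1-\tau}2t_-^p$. Hong and Ye [HY] defined
$$
C_{p,\tau}(K)=\inf_{f\in C_c^\infty,\ f\ge1\text{ on }K}\Big(\int_S\|\varphi_\tau(u\cdot\nabla f)\|_p^{-n}\,d\sigma(u)\Big)^{-p/n}.
$$
Extending Xiao's work [X] on $\tau=0$, they proved
$$
\Big(\frac{|K|}{|B|}\Big)^{1-p/n}\le\frac{C_{p,\tau}(K)}{C_{p,\tau}(B)}\le\frac{\Phi_{p,\tau}(K)}{\Phi_{p,\tau}(B)}\le\frac{S_p(K)}{S_p(B)}.\tag{1}
$$
Here $\Phi_{p,\tau}$ is the general $p$-integral affine surface area and $S_p$ is the $p$-surface area. The first inequality holds for compact sets and the others for Lipschitz star bodies. Zhou and Ye [ZY] extended (1) to the $m$th order affine capacities $C_{p,Q}$.

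For $\tau=0$ and $1<p<n$, Marín Sola [MS] determined the equality cases of the first inequality and proved
$$
\frac{C_{p,0}(K)}{C_{p,0}(B)}\ge\big(1+c\,\mathcal A(K)^\beta\big)\Big(\frac{|K|}{|B|}\Big)^{1-p/n},\qquad
\beta=\begin{cases}1680(n+p),&p\ne2,\\ 2,&p=2.\end{cases}\tag{2}
$$
The case $p=2$ reduces to the Euclidean problem. The large exponent comes from Böröczky's stability theorem for the Petty projection inequality [B]. To our knowledge, (2) is the best previous estimate.

Sharp stability is known for the Euclidean $p$-capacity [DMM, M]. It is also known for the affine Sobolev inequality [FLZ, FLY], which concerns the distance of a function to the Sobolev extremals. We do not use these results.

### Setting

Fix $p\ge1$, $m\ge1$ and a convex body $Q\subset\mathbb R^m$ containing the origin, possibly on its boundary. Put $\Psi=h_Q^p$ and $q=nm/p$. Call a finite Borel measure $\nu$ on $S$ *admissible* if it is not concentrated on a closed hemisphere. For $n\times m$ matrices $X$ define
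$$
V_\nu(X)=\int_S\Psi(X^Tv)\,d\nu(v),\qquad Z(\nu)=|\{X:V_\nu(X)\le1\}|,\qquad
\mathcal E(\nu)=\Big(\frac{Z(\nu)}{Z(\sigma)}\Big)^{-1/q}.
$$
The function $V_\nu$ is convex and positively $p$-homogeneous. It is positive for $X\neq0$, because $\Psi(X^Tv)\ge(a\cdot v)_+^p$ for every $a\in XQ$.

We use two kinds of measures.

* If $f\not\equiv0$ is Lipschitz with compact support, $\nu_f$ is the image of $|\nabla f|^pdx$ under $-\nabla f/|\nabla f|$. It is admissible, since $f$ is not monotone in any direction.
* If $M$ is a Lipschitz star body (its radial function is positive and Lipschitz), $\nu_M$ is the image of $(x\cdot N)^{1-p}\,\mathcal H^{n-1}|_{\partial M}$ under the outer unit normal $N$. It is also admissible. We write $V_M=V_{\nu_M}$.

A *test function* for a nonempty compact set $K$ is a compactly supported Lipschitz function $f$ with $f\ge1$ on $K$. Set
$$
\mathcal C(K)=\inf_f\mathcal E(\nu_f)\quad(p<n),\qquad \Phi(M)=\mathcal E(\nu_M).
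$$
By mollification, smooth test functions give the same infimum. Up to a normalizing constant, $\mathcal C$ and $\Phi$ are the functionals $C_{p,Q}$ and $\Phi_{p,Q}$ of [ZY]. For $m=1$ and $h_Q=\varphi_\tau$ they are, up to a constant, $C_{p,\tau}$ and $\Phi_{p,\tau}$.

For $p<n$ let $\gamma=\big(\frac{n-p}{p-1}\big)^{p-1}$, with $\gamma=1$ if $p=1$. Define
$$
I(K)=n\omega_n^{p/n}|K|^{1-p/n},\qquad \delta(K)=\frac{\mathcal C(K)}{\gamma I(K)}-1,\qquad \Delta(M)=\frac{\Phi(M)}{I(M)}-1 .
$$
Both deficits vanish on origin-centred ellipsoids. The first inequality in (1) says that $\delta\ge0$.

We also consider a stronger asymmetry, with a capacitary term that is sensitive to parts of $K$ of volume zero:
$$
\mathcal A^*(K)=\inf_{E\text{ ellipsoid},\ |E|=|K|}\Big\{\frac{|K\triangle E|}{|K|}+\frac{\mathcal C(K\cup E)-\mathcal C(K\cap E)}{\mathcal C(E)}\Big\},
$$
where $\mathcal C(\emptyset)=0$.

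### New results

**Theorem 1.** *Let $1\le p<n$. There is $c=c(n,m,p)>0$, independent of $Q$, such that every compact $K\subset\mathbb R^n$ with $|K|>0$ satisfies*
$$
\delta(K)\ge c\,\mathcal A(K)^2,\qquad\text{and moreover}\qquad \delta(K)\ge c\min\{1,\mathcal A^*(K)\}^2 .
$$
*For every $n,p,Q$, the exponent $2$ cannot be lowered.*

In particular, **the left side of (1) can be multiplied by $1+c(n,p)\mathcal A(K)^2$, for all $1\le p<n$ and all $\tau$.** Theorem 1 rests on two further results.

Let $d_{BM}(W)\in[0,\log n]$ be the logarithm of the Banach–Mazur distance from $W$ to $B$. Put $\theta(t)=t^2$ if $n=2$, $\theta(t)=t^2/\log(e+1/t)$ if $n=3$, and $\theta(t)=t^{(n+1)/2}$ if $n\ge4$.

**Theorem 2.** *Let $1\le p<\infty$. There is $c=c(n,m,p)>0$ such that every $W\in\mathcal K_0$ satisfies*
$$
\Delta(W)\ge c\,\mathcal A(W)^2\qquad\text{and}\qquad\Delta(W)\ge c\,\theta(d_{BM}(W)).
$$
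*The exponent $2$ in the first inequality cannot be lowered.*

The inequality $\Delta\ge0$ is Petty's projection inequality for $m=p=1$. Its extensions are due to [LYZ, HS, HLPRY]. The stability estimates of [B] have as exponent a large multiple of $n+p$.

For $W\in\mathcal K_0$ let $\operatorname{Cap}_W(K)=\inf_f\int h_W(-\nabla f)^p\,dx$, the infimum being over test functions.

**Theorem 3.** *Let $1\le p<n$. There is $c=c(n,p)>0$ such that, for all $W\in\mathcal K_0$ and all compact $K$ with $|K|>0$,*
$$
\operatorname{Cap}_W(K)\ge n\gamma\,|W|^{p/n}|K|^{1-p/n}\big(1+c\,\mathcal A(K,W)^2\big).
$$

For $W=B$ and $p>1$ this is the theorem of [DMM, M]. For $p=1$ it follows quickly from [FMP1]. We need it with no symmetry, smoothness or ellipticity assumption on $W$, and with a constant independent of $W$.

### Method

The reduction of an affine energy to an anisotropic one follows [HJM] and is also used in [MS].

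Guerra, Machado and Ramos [GMR] showed, for the Faber–Krahn inequality, that sharp stability can be obtained from the oscillation of the gradient on level sets. They combine this with the strong form of the Euclidean quantitative isoperimetric inequality. In Section 3 we combine it instead with an integration along rays, which works for any gauge.

For Theorem 2 we use a second variation in the style of Fuglede [F]. We deduce the spectral gap from the stability of the Brunn–Minkowski inequality, without computing eigenvalues. We then pass from local to global stability by continuous symmetrization, as in [DEFFL], where the idea is traced to M. Christ.

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ depend only on $n,m,p$.

## 2. Preliminaries

Standard facts on convex bodies and spherical harmonics can be found in [S]. We use two theorems of Figalli, Maggi and Pratelli.

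**Quantitative Wulff inequality** [FMP1]. If $W\in\mathcal K_0$ and $E$ has finite perimeter with $0<|E|<\infty$, then
$$
P_W(E):=\int_{\partial^*E}h_W(N)\,d\mathcal H^{n-1}\ge n|W|^{1/n}|E|^{1-1/n}\big(1+c_n\mathcal A(E,W)^2\big).\tag{3}
$$

**Quantitative Brunn–Minkowski inequality** [FMP2]. If $A_1,A_2\subset\mathbb R^d$ are convex bodies of equal volume, then
$$
\big|\tfrac12(A_1+A_2)\big|\ge|A_1|\big(1+c_d\,\mathcal A(A_1,A_2)^2\big).\tag{4}
$$

Let $M$ have radial function $e^\phi$. At $v\in S$, its gauge $\|\cdot\|_M$ has gradient $e^{-\phi}(v-\nabla\phi)$, where $\nabla\phi$ is the spherical gradient. For every continuous, positively $p$-homogeneous function $G$, polar coordinates give
$$
\int G\,d\nu_M=n\int_MG(\nabla\|x\|_M)\,dx=n\omega_n\int_SG(v-\nabla\phi)\,e^{(n-p)\phi}\,d\sigma.\tag{5}
$$
Hence, for $T\in GL(n)$,
$$
V_{TM}(X)=|\det T|\,V_M(T^{-1}X),\qquad \Phi(TM)=|\det T|^{1-p/n}\Phi(M).\tag{6}
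$$
So $\Delta$ is $GL(n)$-invariant. If $p=1$, then $V_M$ and $\Delta$ are also translation invariant. For $W\in\mathcal K_0$ we have $\int h_W^p\,d\nu_W=n|W|$.

Suppose $p<n$. Let $u$ be nonincreasing and Lipschitz, equal to $1$ on $[0,1]$, and zero near infinity. For $f=u(\|\cdot\|_M)$, formula (5) gives $\nu_f=\big(\int_1^\infty|u'|^pr^{n-1}dr\big)\nu_M$. The infimum of the factor in parentheses is $\gamma$. Therefore
$$
\mathcal C(M)\le\gamma\,\Phi(M),\qquad \operatorname{Cap}_W(M)\le\gamma\int h_W^p\,d\nu_M.\tag{7}
$$

Let $\mathbb E_\nu$ denote the average over $X\in\{V_\nu\le1\}$. Polar coordinates in matrix space give, for admissible $\mu$ and $\nu$,
$$
\frac{\mathcal E(\mu)}{\mathcal E(\nu)}=\Big(\mathbb E_\nu\big[(V_\mu/V_\nu)^{-q}\big]\Big)^{-1/q}.\tag{8}
$$

**Lemma 4.** *For each admissible $\nu$ there is $W\in\mathcal K_0$ such that, for all admissible $\mu$,*
$$
\int h_W^p\,d\mu=\mathcal E(\nu)\,\mathbb E_\nu[V_\mu/V_\nu]\ \ge\ \mathcal E(\mu),\tag{9}
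$$
*with equality when $\mu=\nu$.*

*Proof.* Define $h(\xi)^p=\mathcal E(\nu)\,\mathbb E_\nu\big[h_Q(X^T\xi)^p/V_\nu(X)\big]$. By Minkowski's inequality, $h$ is sublinear. It is positive for $\xi\ne0$, since $X\mapsto X^T\xi$ is onto and $h_Q>0$ on a nonempty open cone. Thus $h=h_W$ for some $W\in\mathcal K_0$. The identity in (9) is Fubini's theorem. The inequality follows from (8) and Jensen's inequality. ∎

## 3. Proof of Theorem 3

In this section constants depend only on $n$ and $p$. By scaling, assume $|K|=|W|=1$.

**Step 1: level sets.** It suffices to consider test functions $f=\min\{1,g_+\}$, extended by zero, where $g$ has the following properties:

* $g$ is continuous and piecewise affine on a finite triangulation of a cube containing $K$;
* $g$ is nonconstant on each $n$-simplex;
* $g>1$ on $K$, and $g<0$ on the boundary of the cube.

Indeed, given a smooth test function $f_0$, interpolate $(1+2\varepsilon)f_0-\varepsilon$ on a fine grid and perturb the vertex values. Truncation does not increase the energy.

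Write $\int h_W(-\nabla f)^p=n\gamma(1+D)$. We must show that $D\ge0$ and $\mathcal A(K,W)\le C\sqrt D$. For the second claim we may assume that $D$ is small.

The function $|\nabla g|$ is bounded above and away from zero. By the coarea formula and the isoperimetric inequality, $t\mapsto|\{g>t\}|^{1/n}$ is a decreasing bi-Lipschitz map of $[0,1]$ onto an interval $[r_1,r_0]$, with $r_1\ge1$. Let $u$ be its inverse and let $\zeta=u^{-1}\circ f$. Then $\zeta$ is Lipschitz and $\zeta=r_1$ on $K$. For $r_1<r<r_0$, the open set $E_r=\{\zeta<r\}$ contains $K$ and has volume $r^n$.

By the coarea formula, for almost every such $r$ the measure
$$
\frac{\mathcal H^{n-1}|_{\{\zeta=r\}}}{nr^{n-1}|\nabla\zeta|}
$$
is a probability measure. Denote its averages by $\langle\cdot\rangle_r$. Put $\eta=h_W(\nabla\zeta)$ and $J(r)=\langle\eta^p\rangle_r$. By Jensen's inequality and (3),
$$
J(r)^{1/p}\ge\langle\eta\rangle_r=\frac{P_W(E_r)}{nr^{n-1}}\ge1+c\,\mathcal A(E_r,W)^2.\tag{10}
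$$
Since $-\nabla f=|u'(\zeta)|\nabla\zeta$, we also have
$$
\gamma(1+D)=\int_{r_1}^{r_0}|u'|^pJ(r)\,r^{n-1}dr,\qquad\int_{r_1}^{r_0}|u'|\,dr=1.\tag{11}
$$

If $p=1$, it follows that $D\ge0$ and that $J(r)r^{n-1}\le1+D$ for some $r$ satisfying (10). For this $r$ we have $\mathcal A(E_r,W)\le C\sqrt D$ and $|E_r\setminus K|=|rW\setminus W|=r^n-1\le CD$. This proves the claim.

From now on let $p>1$. Put $\alpha=\frac{n-p}{p-1}$, and set $J=\infty$ outside $(r_1,r_0)$. Hölder's inequality and (11) give
$$
(1+D)^{-1/(p-1)}\le\int_1^\infty J(r)^{-1/(p-1)}\,\alpha r^{-\alpha-1}dr .
$$
The weight $\alpha r^{-\alpha-1}$ has integral one, and $J\ge1$. Hence $D\ge0$ and
$$
\int_1^3\min\{J(r)-1,1\}\,dr\le CD.\tag{12}
$$
For small $D$ we can therefore choose $\rho\in(2,3)$ satisfying (10) and $J(\rho)\le1+CD$. After translating $K$ and $f$,
$$
|E_\rho\triangle\rho W|\le C\sqrt D.\tag{13}
$$

**Step 2: a function of slope almost at most one.** Let $G=\{r\in(1,\rho):J(r)\le2\}\subset(r_1,\rho)$. By (12), $|G|\ge\rho-1-CD$. Define
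$$
w(x)=|G\cap(0,\zeta(x))|,\qquad \chi=(h_W(\nabla w)-1)_+ .
$$
The function $w$ is Lipschitz, vanishes on $K$, and equals $|G|$ outside $E_\rho$. By the chain rule, $\chi=\mathbf 1_G(\zeta)(\eta-1)_+$ almost everywhere.

For $y\ge0$ we have
$$
y^p-1-p(y-1)\ge c\min\{(y-1)_+^2,(y-1)_+\}.
$$
Since $\langle\eta\rangle_r\ge1$, the average of the left side at $y=\eta$ is at most $J(r)-1$. By the Cauchy–Schwarz inequality, $\langle(\eta-1)_+\rangle_r\le C\sqrt{J(r)-1}$ for almost every $r\in G$. The coarea formula and (12) now give
$$
\int_{\mathbb R^n}\chi\,dx\le C\int_G\sqrt{J(r)-1}\,dr\le C\sqrt D.\tag{14}
$$

**Step 3: integration along rays.** Write $x=s\xi$ with $\xi\in\partial W$. Then $dx=ns^{n-1}ds\,d\mu(\xi)$, where $\mu$ is the cone probability measure of $W$. For almost every $\xi$ and almost every $s$,
$$
\frac{d}{ds}w(s\xi)=\xi\cdot\nabla w(s\xi)\le h_W(\nabla w(s\xi))\le1+\chi(s\xi).
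$$
Let $l(\xi)=|\{s>\rho:s\xi\in E_\rho\}|$. There is $s_1\in[\rho,\rho+l(\xi)]$ with $s_1\xi\notin E_\rho$. If $1\le s\le\rho$ and $s\xi\in K$, then
$$
\rho-1-CD\le w(s_1\xi)-w(s\xi)\le\rho+l(\xi)-s+\int_1^\infty\chi(r\xi)\,dr .
$$
This is an upper bound for $s-1$, so
$$
|\{s\in[1,\rho]:s\xi\in K\}|\le CD+l(\xi)+\int_1^\infty\chi(r\xi)\,dr .
$$
Integrate in $\xi$, and use $K\setminus\rho W\subset E_\rho\setminus\rho W$. By (13) and (14),
$$
|K\setminus W|\le C\Big(D+|E_\rho\setminus\rho W|+\int\chi\,dx\Big)\le C\sqrt D .
$$
Since $|K\triangle W|=2|K\setminus W|$, the theorem follows. ∎

## 4. The second variation of $\Phi$

In Sections 4–6, $p\ge1$ is arbitrary. We write $\mathbb E=\mathbb E_\sigma$ and $\|\phi\|^2=\int_S(\phi^2+|\nabla\phi|^2)\,d\sigma$. For $X\ne0$ let
$$
\psi_X(\xi)=\Psi(X^T\xi)/V_\sigma(X).
$$
Each $\psi_X$ belongs to the family
$$
\mathcal F=\Big\{h_L^p:\ L\subset\mathbb R^n\text{ compact and convex},\ 0\in L,\ \int_Sh_L^p\,d\sigma=1\Big\}.
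$$
These sets $L$ lie in a fixed ball, because $h_L(v)\ge(a\cdot v)_+$ for $a\in L$. So the members of $\mathcal F$ are convex, and uniformly bounded and Lipschitz on $2B$. Rotation invariance gives
$$
\mathbb E\,\psi_X(\xi)=|\xi|^p.\tag{15}
$$

Let $M$ have radial function $e^\phi$, with $\varepsilon:=\|\phi\|_\infty+\|\nabla\phi\|_\infty\le1$. By (5),
$$
R_\phi(X):=\frac{V_M(X)}{V_B(X)}=\int_S\psi_X(v-\nabla\phi)\,e^{(n-p)\phi}\,d\sigma.\tag{16}
$$
Its linear part is
$$
\ell_\phi(X)=\int_S\big((n-p)\phi\,\psi_X-\nabla\psi_X\cdot\nabla\phi\big)\,d\sigma .
$$
The bounds on $\mathcal F$ give, uniformly in $X$,
$$
|R_\phi-1|+|\ell_\phi|\le C\|\phi\|.\tag{17}
$$

**Lemma 5.** *If $\int\phi\,d\sigma=0$ and $\varepsilon\le c$, then $\Delta(M)=\frac12\mathcal B(\phi)+O(\varepsilon\|\phi\|^2)$, where*
$$
\mathcal B(\phi)=p\int_S\big(|\nabla\phi|^2-(n-p)\phi^2\big)\,d\sigma-(q+1)\,\mathbb E\,\ell_\phi^2 .
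$$

*Proof.* Since $\Psi$ need not be smooth, we control the remainder by convexity. For almost every $v\in S$,
$$
r_X(v):=\psi_X(v-\nabla\phi)-\psi_X(v)+\nabla\psi_X(v)\cdot\nabla\phi\ge0 .
$$
Moreover $R_\phi-1-\ell_\phi=\int r_X\,d\sigma+O(\|\phi\|^2)$. By (15) and $v\cdot\nabla\phi=0$,
$$
\mathbb E\int r_X\,d\sigma=\int\big((1+|\nabla\phi|^2)^{p/2}-1\big)\,d\sigma\le C\|\phi\|^2 .
$$
Hence $\mathbb E|R_\phi-1-\ell_\phi|\le C\|\phi\|^2$. With (17), this gives $\mathbb E(R_\phi-1)^2=\mathbb E\ell_\phi^2+O(\|\phi\|^3)$.

By (15) and (16),
$$
\mathbb E(R_\phi-1)=\frac p2\int|\nabla\phi|^2d\sigma+\frac{(n-p)^2}2\int\phi^2d\sigma+O(\varepsilon\|\phi\|^2).
$$
Taylor expansion in (8) gives
$$
\frac{\Phi(M)}{\Phi(B)}=\big(\mathbb ER_\phi^{-q}\big)^{-1/q}=1+\mathbb E(R_\phi-1)-\frac{q+1}2\,\mathbb E\ell_\phi^2+O(\|\phi\|^3).
$$
Finally,
$$
\frac{I(M)}{I(B)}=\Big(\int e^{n\phi}d\sigma\Big)^{1-p/n}=1+\frac{n(n-p)}2\int\phi^2d\sigma+O(\varepsilon\|\phi\|^2).
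$$
Divide the last two expressions, using $\Phi(B)=I(B)$ and $\|\phi\|\le\varepsilon$. ∎

Let $\mathcal Y_k$ be the space of spherical harmonics of degree $k$, and put
$$
L_k=k(k+n-2)-n+p=(k-1)(k+n-1)+p-1 .
$$
For $Y\in\mathcal Y_k$, integration by parts gives $\ell_Y(X)=-L_k\int\psi_XY\,d\sigma$.

The spaces $\mathcal Y_k$ are pairwise inequivalent irreducible representations of $O(n)$. By Schur's lemma,
$$
\mathbb E\,\ell_Y\ell_{Y'}=0\quad\text{for harmonics }Y,Y'\text{ of different degrees}.\tag{18}
$$
Likewise, there are numbers $\Lambda_k\ge0$ with $\mathbb E\big(\int\psi_XY\,d\sigma\big)^2=\Lambda_k\|Y\|_2^2$ for $Y\in\mathcal Y_k$. If $\phi=\sum_{k\ge1}\phi_k$ is the harmonic expansion of $\phi$, then
$$
\mathcal B(\phi)=\sum_{k\ge1}L_k\,\kappa_k\,\|\phi_k\|_2^2,\qquad \kappa_k=p-(q+1)L_k\Lambda_k .\tag{19}
$$

Degree $2$ corresponds to linear maps. Degree $1$ corresponds to translations, which are symmetries when $p=1$. Let $\mathcal N$ be the set of remaining positive degrees:
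$$
\mathcal N=\{3,4,\dots\}\ \text{ if }p=1,\qquad \mathcal N=\{1,3,4,\dots\}\ \text{ if }p>1.
$$
Note that $L_k\ge ck^2$ for $k\in\mathcal N$.

## 5. Shadow systems and the spectral gap

Write points of $\mathbb R^n$ as $(y,z)\in\mathbb R^{n-1}\times\mathbb R$, and unit vectors as $v=(v',v_n)$. Write $X=(X',s)$, where $X'$ consists of the first $n-1$ rows and $s\in\mathbb R^m$ is the last row. Thus $X^Tv=X'^Tv'+v_ns$.

The next lemma is a continuous form of the Steiner symmetrization argument of [LYZ, HS, HLPRY]; compare also [CG].

**Lemma 6.** *Suppose that $W_t=\{(y,z):y\in U,\ |z-t\beta(y)|\le g(y)\}$ belongs to $\mathcal K_0$ for $|t|\le t_0$, where $g\geq 0$. Put $V_t=V_{W_t}$ and*
$$
\Sigma_t(X')=\{(s,z)\in\mathbb R^m\times\mathbb R:\ |z|\le1-V_t(X',s)\}.
$$
*Then $\Sigma_t$ is convex, $\Sigma_{-t}=-\Sigma_t$, and $\frac12(\Sigma_t+\Sigma_{-t})\subset\Sigma_0$. The volume $|\Sigma_t(X')|$ is nonincreasing in $|t|$, and*
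$$
\int|\Sigma_t(X')|\,dX'=\frac2{q+1}Z(\nu_{W_t}).\tag{20}
$$
*In particular, $\Delta(W_t)$ is nondecreasing in $|t|$.*

*Proof.* Put $g_t=g+t\beta$. The boundary of $W_t$ consists of the graphs of $g_t$ and $-g_{-t}$, and a vertical part over $\partial U$. Hence
$$
V_t(X',s)=\sum_\pm\int_U\Psi\big(\pm s-X'^T\nabla g_{\pm t}\big)\,\big(g_{\pm t}-y\cdot\nabla g_{\pm t}\big)^{1-p}dy+V^{\rm vert}(X').
$$
The vertical term is independent of $s$ and $t$, because its normals are horizontal and the chord lengths $2g$ do not change. Also $g_{\pm t}-y\cdot\nabla g_{\pm t}>0$, because the origin is an interior point.

The function $(\xi,a)\mapsto\Psi(\xi)a^{1-p}=a\Psi(\xi/a)$ is convex for $a>0$. So $V_t(X',s)$ is jointly convex in $(t,s)$. The formula also shows that $V_{-t}(X',s)=V_t(X',-s)$.

The sets $\Sigma_t(X')$ are therefore parallel sections of an origin-symmetric convex set. This gives the first assertions, and the Brunn–Minkowski inequality gives the monotonicity of their volumes. The left side of (20) equals $2\int(1-V_t)_+\,dX$, so (20) follows from homogeneity. Finally, $|W_t|$ is constant. ∎

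**Proposition 7.** *There is $c=c(n,m,p)>0$ such that $\kappa_k\ge c$ for all $k\in\mathcal N$ and all $Q$.*

*Proof.* We first fix $Q$ and $k\in\mathcal N$ and show that $\kappa_k>0$. Suppose instead that $\kappa_k\le0$. Then $\Lambda_k>0$. In Steps 1–3, constants may depend on all the fixed data.

**Step 1: a shadow system with no second order loss.** Let $Y=\operatorname{Im}(v_1+iv_n)^k\in\mathcal Y_k$. It is odd in $v_n$, so $Y=v_n\beta(v')$ on $S$ for a polynomial $\beta$. Let
$$
W_t=\{(y,z+t\beta(y)):(y,z)\in B\}.
$$
For small $|t|$ these are convex bodies as in Lemma 6. The logarithm of the radial function of $W_t$ is $tY+O(t^2)$ in $C^1(S)$.

Write $V=V_B$. By (16), (17) and dominated convergence, $|V_t-V|\le C|t|V$, and $V_t=V+tF+o(t)$ pointwise, where
$$
F(X)=V(X)\,\ell_Y(X)=-n\omega_nL_k\int_S\Psi(X^Tv)\,Y(v)\,d\sigma.\tag{21}
$$
Lemma 5, applied after a dilation, gives
$$
\Delta(W_t)=\tfrac12t^2L_k\kappa_k\|Y\|_2^2+O(|t|^3)\le C|t|^3 .
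$$
By (20), the nonnegative function $|\Sigma_0(X')|-|\Sigma_t(X')|$ thus has integral $O(|t|^3)$. Divide by $t^2$ and sum over small dyadic $t$. We find that, for almost every $X'$,
$$
|\Sigma_0(X')|-|\Sigma_t(X')|=o(t^2)\qquad\text{as }t=2^{-i}\to0.\tag{22}
$$

**Step 2: the fibres move by translations.** Fix $X'$ satisfying (22) and $V(X',0)<1$. Put
$$
w_t(s)=(1-V_t(X',s))_+,\qquad\Omega=\{s:V(X',s)<1\}.
$$
The set $\Omega$ is nonempty, bounded, open and convex, and $\{V(X',\cdot)=1\}=\partial\Omega$ is null. By dominated convergence,
$$
w_t=w_0-tF(X',\cdot)\mathbf 1_\Omega+o(t)\quad\text{in }L^1(\mathbb R^m).\tag{23}
$$
By (4), Lemma 6 and (22), $\mathcal A(\Sigma_t,\Sigma_{-t})=o(t)$ along $t=2^{-i}$. Comparing chord lengths in the $z$ direction, we obtain vectors $b_t\in\mathbb R^m$ with
$$
\|w_t-w_{-t}(\cdot+b_t)\|_1=o(t).\tag{24}
$$
In particular, $\|w_0-w_0(\cdot+b_t)\|_1=O(t)$.

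The function $w_0$ is nonzero, Lipschitz and compactly supported. So $b\cdot\nabla w_0\not\equiv0$ for $b\ne0$, and $\|w_0-w_0(\cdot+b)\|_1\ge c\min\{|b|,1\}$. Thus $b_t=O(t)$, and $b_t/(2t)$ converges along a subsequence to some $b$. Divide (24) by $2t$ and use (23) and $\nabla w_0=-\mathbf 1_\Omega\nabla_sV$. We get
$$
F(X',s)=b\cdot\nabla_sV(X',s)\quad\text{for a.e. }s\in\Omega .
$$
This identity determines $b$ uniquely.

For almost every $X'$, the argument applies to $X'/j$ for all large integers $j$. By homogeneity, an identity of the same form then holds on $\{s:V(X',s)<j^p\}$. By uniqueness, the vector in it does not depend on $j$. So for almost every $X'$ there is $b(X')$ with
$$
F(X',s)=b(X')\cdot\nabla_sV(X',s)\quad\text{for a.e. }s\in\mathbb R^m.\tag{25}
$$

**Step 3: the translations come from a shear.** Replacing $s$ by $js$ in (25) gives
$$
jF(X'/j,s)=b(X')\cdot\nabla_sV(X'/j,s)\quad\text{for a.e. }s\text{ and all }j\in\mathbb N.
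$$
Gradients of a convergent sequence of convex functions converge almost everywhere. So for almost every $s$ the right side tends to $b(X')\cdot\nabla_sV(0,s)$. This forces $F(0,s)=0$, so the left side is a difference quotient. If $\Psi$ is differentiable at $\pm s$, then by (21) it tends to
$$
-n\omega_nL_k\int_S\nabla\Psi(v_ns)\cdot X'^Tv'\;Y(v)\,d\sigma=\big(\nabla\Psi(s)-\nabla\Psi(-s)\big)\cdot X'^Ta_0 .
$$
Here we used that $Y$ is odd in $v_n$, and we set $a_0=-n\omega_nL_k\int_{\{v_n>0\}}v_n^{p-1}v'\,Y\,d\sigma\in\mathbb R^{n-1}$.

On the other hand, $V(0,s)=c_0(\Psi(s)+\Psi(-s))$ with $c_0>0$. With $a=a_0/c_0$ we obtain
$$
\big(b(X')-X'^Ta\big)\cdot\nabla_sV(0,s)=0\quad\text{for a.e. }s .
$$
Since $V(0,\cdot)$ is coercive, $b(X')=X'^Ta$.

Now consider the shears $T_t(y,z)=(y,z-t\,a\cdot y)$. The logarithm of the radial function of $T_tB$ is $tY_2+O(t^2)$ in $C^1(S)$, where $Y_2=-v_n\,a\cdot v'\in\mathcal Y_2$. By (6), $V_{T_tB}(X',s)=V(X',s+tX'^Ta)$. Differentiating at $t=0$ as in Step 1, and using (25), we get
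$$
V\ell_{Y_2}=X'^Ta\cdot\nabla_sV=F=V\ell_Y\quad\text{a.e.}
$$
As $k\ne2$, (18) yields
$$
L_k^2\Lambda_k\|Y\|_2^2=\mathbb E\,\ell_Y^2=\mathbb E\,\ell_Y\ell_{Y_2}=0 .
$$
This contradicts $L_k>0$ and $\Lambda_k>0$. Hence $\kappa_k>0$.

**Step 4: uniformity.** The family $\mathcal F$ is compact in $H^1(S)$. This follows from Blaschke's selection theorem and the bounded, almost everywhere convergence of gradients. The $H^1$ norm of the degree $k$ component of $\psi$ therefore tends to $0$ uniformly over $\psi\in\mathcal F$. So $L_k\Lambda_k\to0$ uniformly in $Q$, and $\kappa_k\ge p/2$ for $k\ge k_0(n,m,p)$.

For the finitely many remaining $k$, note that $\Lambda_k$ is unchanged when $Q$ is replaced by $AQ$ with $A\in GL(m)$; substitute $X\mapsto XA$. By John's theorem we may assume $B^m\subset Q-Q\subset\sqrt m\,B^m$, where $B^m$ is the unit ball of $\mathbb R^m$. Such bodies $Q\ni0$ form a compact family. On it $\kappa_k$ is continuous and positive, hence bounded below by a positive constant. ∎

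## 6. The inequalities of Theorem 2

**Normal position.** Let $W\in\mathcal K_0$. Put $x_W=0$ if $p>1$, and let $x_W$ be the centroid of $W$ if $p=1$. Define
$$
\widetilde W=\lambda\Big(\int_{W-x_W}xx^Tdx\Big)^{-1/2}(W-x_W).
$$
Here $\lambda>0$ is chosen so that the logarithm $\phi=\phi_W$ of the radial function of $\widetilde W$ has mean zero. Then $\Delta(\widetilde W)=\Delta(W)$. The function $d(W)=\|\phi_W\|_\infty$ is continuous on $\mathcal K_0$ in the Hausdorff metric, and it vanishes on origin-centred balls.

**Local estimate.** Suppose $d=d(W)\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(n,m,p)$ is small. Since $\widetilde W$ is convex and contains $e^{-d}B$, its gauge is $e^d$-Lipschitz. Thus $e^{-\phi}(1+|\nabla\phi|^2)^{1/2}\le e^d$, which gives
$$
\|\nabla\phi\|_\infty\le C\sqrt d.\tag{26}
$$
The second moment matrix of $\widetilde W$ is scalar, so $\int e^{(n+2)\phi}Y\,d\sigma=0$ for $Y\in\mathcal Y_2$. Hence $\|\phi_2\|_2\le C\|\phi\|^2$. If $p=1$, then also $\int e^{(n+1)\phi}v\,d\sigma=0$, so $\|\phi_1\|_2\le C\|\phi\|^2$.

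By (19) and Proposition 7, $\mathcal B(\phi)\ge c\|\phi\|^2-C\|\phi\|^4$. If $\varepsilon_0$ is small enough, Lemma 5 and (26) give
$$
\Delta(W)\ge c\|\phi_W\|^2 .\tag{27}
$$

Next we compare $\|\phi\|$ with $d$, as in [F]. Since $\phi$ has mean zero, it satisfies the standard potential estimate
$$
|\phi(v)|\le C\int_S|\nabla\phi(w)|\,|v-w|^{2-n}\,d\sigma(w).
$$
Split the integral at $|v-w|=r$, and use (26) and the Cauchy–Schwarz inequality:
$$
d\le Cr\sqrt d+C\|\phi\|\Big(\int_r^2s^{2-n}ds\Big)^{1/2}.
$$
Taking $r$ to be a small multiple of $\sqrt d$ gives
$$
\|\phi_W\|^2\ge c\,\theta(d(W)).\tag{28}
$$

**Global estimate.** Suppose $d(W)>\varepsilon_0$. Finitely many Steiner symmetrizations in hyperplanes through the origin bring $W$ arbitrarily close to an origin-centred ball. In suitable coordinates, each symmetrization is the end of a continuous path $W_t$ in $\mathcal K_0$ as in Lemma 6, with $t$ going from $1$ to $0$. Here $2g$ and $\beta$ are the lengths and midpoints of the chords.

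Along the concatenated path, $\Delta$ does not increase. By continuity, the path contains a body $W'$ with $d(W')=\varepsilon_0$. By (27) and (28),
$$
\Delta(W)\ge\Delta(W')\ge c\,\theta(\varepsilon_0)=:\Delta_0>0 .
$$

**Conclusion.** If $\Delta(W)\ge\Delta_0$, both inequalities of Theorem 2 hold because $\mathcal A$ and $d_{BM}$ are bounded.

If $\Delta(W)<\Delta_0$, then $d(W)\le\varepsilon_0$, so (27) and (28) apply. Since $d_{BM}(W)\le2d(W)$, the second inequality follows. For the first, choose $r$ with $|rB|=|\widetilde W|$. Then $|r-1|\le C\|\phi\|$ and $|\widetilde W\triangle rB|\le C\|\phi\|$, so $\mathcal A(W)^2\le C\Delta(W)$. ∎

In the last case, (17) also gives $V_{rB}=r^{n-p}V_B\le(1+C\|\phi\|)V_{\widetilde W}$. Undoing the normalization with (6), we obtain the following supplement.

**Corollary 8.** *If $W\in\mathcal K_0$ and $\Delta(W)<\Delta_0$, there is an origin-centred ellipsoid $E_0$ with $|E_0|=|W|$ such that*
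$$
\mathcal A(W,E_0)\le C\sqrt{\Delta(W)}\qquad\text{and}\qquad V_{E_0}\le\big(1+C\sqrt{\Delta(W)}\big)V_W .
$$

## 7. Proof of Theorem 1, and optimality

**The estimate for $\mathcal A$.** Let $f$ be a test function for $K$, and write $\mathcal E(\nu_f)=(1+D)\gamma I(K)$. Let $W$ be given by Lemma 4 for $\nu=\nu_f$, and put $\lambda=(|W|/\omega_n)^{p/n}$.

Taking $\mu=\nu_W$ in (9) gives $n|W|\ge\Phi(W)$, that is, $\lambda\ge1+\Delta(W)$. Taking $\mu=\nu_f$ gives
$$
\mathcal E(\nu_f)=\int h_W(-\nabla f)^p\,dx\ge\operatorname{Cap}_W(K).
$$
By Theorem 3,
$$
1+D\ge\lambda\big(1+c\,\mathcal A(K,W)^2\big)\ge\big(1+\Delta(W)\big)\big(1+c\,\mathcal A(K,W)^2\big).\tag{29}
$$
Theorem 2 and the triangle inequality give
$$
D\ge c\,\mathcal A(W)^2+c\,\mathcal A(K,W)^2\ge\tfrac c2\,\mathcal A(K)^2 .
$$
Taking the infimum over $f$ proves the first inequality. Together with (7), it also confirms that $\mathcal C(E)=\gamma I(E)$ for every ellipsoid $E$.

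**The estimate for $\mathcal A^*$.** We may assume that $\delta(K)$ and $D$ are less than a small constant $D_0<\Delta_0$. By (29),
$$
\Delta(W)\le D,\qquad \lambda\le1+D,\qquad\mathcal A(K,W)\le C\sqrt D .
$$
Let $E_0$ be as in Corollary 8. There is a homothet $E=x+rE_0$ with $|E|=|K|$ and $|K\triangle E|\le C\sqrt D\,|K|$.

The identity in (9) and Corollary 8 give
$$
\int h_W^p\,d\nu_{E_0}\le(1+C\sqrt D)\int h_W^p\,d\nu_W=(1+C\sqrt D)\,n|W| .
$$
Since $r^{n-p}n|W|=\lambda I(K)$, inequality (7) yields $\operatorname{Cap}_W(E)\le(1+C\sqrt D)\gamma I(K)$.

By (9), $\mathcal C\le\operatorname{Cap}_W$ on compact sets. If $f_1$ and $f_2$ are test functions for $K$ and $E$, then $\max\{f_1,f_2\}$ and $\min\{f_1,f_2\}$ are test functions for $K\cup E$ and $K\cap E$. The sum of the two anisotropic energies is unchanged. Hence
$$
\mathcal C(K\cup E)+\mathcal C(K\cap E)\le\operatorname{Cap}_W(K)+\operatorname{Cap}_W(E)\le(2+C\sqrt D)\,\gamma I(K).
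$$
By the first inequality of the theorem,
$$
\mathcal C(K\cap E)\ge\gamma I(K\cap E)\ge(1-C\sqrt D)\,\gamma I(K).
$$
Subtracting twice the last inequality from the previous one gives
$$
\mathcal C(K\cup E)-\mathcal C(K\cap E)\le C\sqrt D\,\mathcal C(E).
$$
Thus $\mathcal A^*(K)\le C\sqrt D$. Letting $D\to\delta(K)$ proves the second inequality.

**Optimality in Theorems 1 and 2.** Fix a nonzero $Y\in\mathcal Y_4$, and let $M_t$ have radial function $e^{tY}$. For small $t>0$ this is a smooth convex body. By Lemma 5, $\Delta(M_t)\le Ct^2$. If $p<n$, then $\delta(M_t)\le\Delta(M_t)$ by (7). Since $\mathcal A^*\ge\mathcal A$, it remains to show that $\mathcal A(M_t)\ge ct$.

Let $E=x+AB$, with $A$ symmetric and positive definite, satisfy $|E\triangle M_t|\le t$. Then $|E\triangle B|\le Ct$, so $E$ is close to $B$ in the Hausdorff metric. Its radial function is
$$
\rho_E(v)=1+x\cdot v+v\cdot(A-\mathrm{Id})v+O\big(|x|^2+|A-\mathrm{Id}|^2\big).
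$$
It follows that $|E\triangle B|$ is comparable to $|x|+|A-\mathrm{Id}|$, which is therefore $O(t)$. Since $Y$ is orthogonal to polynomials of degree at most $2$,
$$
|E\triangle M_t|=\omega_n\int_S|e^{ntY}-\rho_E^n|\,d\sigma\ge c\,\Big|\int_S(e^{ntY}-\rho_E^n)\,Y\,d\sigma\Big|\ge ct-Ct^2 .
$$
So $\mathcal A(M_t)\ge ct$ for small $t$, and no exponent smaller than $2$ is possible. ∎

## References

[B] K. J. Böröczky, *Stronger versions of the Orlicz–Petty projection inequality*, J. Differential Geom. 95 (2013); arXiv:1105.3251.

[CG] S. Campi, P. Gronchi, *The $L^p$-Busemann–Petty centroid inequality*, Adv. Math. 167 (2002).

[DEFFL] J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, *Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence*, Camb. J. Math. 13 (2025).

[DMM] G. De Philippis, M. Marini, E. Mukoseeva, *The sharp quantitative isocapacitary inequality*, Rev. Mat. Iberoam. 37 (2021); arXiv:1901.11309.

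[F] B. Fuglede, *Stability in the isoperimetric problem for convex or nearly spherical domains in $\mathbb R^n$*, Trans. Amer. Math. Soc. 314 (1989).

[FLY] R. L. Frank, Y. Li, D. Yang, *Stability for the affine Sobolev inequality and its critical points for $p\ge2$*, arXiv:2607.06415.

[FLZ] S. Fan, G.-D. Li, J. Zhang, *Sharp quantitative stability for the affine $p$-Sobolev inequality*, Parts I and II, arXiv:2606.09555 and arXiv:2609.28215.

[FMP1] A. Figalli, F. Maggi, A. Pratelli, *A mass transportation approach to quantitative isoperimetric inequalities*, Invent. Math. 182 (2010).

[FMP2] A. Figalli, F. Maggi, A. Pratelli, *A refined Brunn–Minkowski inequality for convex sets*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).

[GMR] A. Guerra, J. M. Machado, J. P. G. Ramos, *On the effective sharp stability of the Faber–Krahn inequality*, arXiv:2609.07772.

[HJM] J. Haddad, C. H. Jiménez, M. Montenegro, *Sharp affine Sobolev type inequalities via the $L_p$ Busemann–Petty centroid inequality*, J. Funct. Anal. 271 (2016).

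[HLPRY] J. Haddad, D. Langharst, E. Putterman, M. Roysdon, D. Ye, *Higher order $L^p$ isoperimetric and Sobolev inequalities*, J. Funct. Anal. 288 (2025).

[HS] C. Haberl, F. E. Schuster, *General $L_p$ affine isoperimetric inequalities*, J. Differential Geom. 83 (2009).

[HY] H. Hong, D. Ye, *Sharp geometric inequalities for the general $p$-affine capacity*, J. Geom. Anal. 28 (2018); arXiv:1705.07482.

[LYZ] E. Lutwak, D. Yang, G. Zhang, *$L_p$ affine isoperimetric inequalities*, J. Differential Geom. 56 (2000).

[M] E. Mukoseeva, *The sharp quantitative isocapacitary inequality (the case of $p$-capacity)*, Adv. Calc. Var. 16 (2023); arXiv:2010.04604.

[MS] F. Marín Sola, *Affine variational functionals, isoperimetric problems and stability*, arXiv:2610.05403.

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[X] J. Xiao, *The $p$-affine capacity*, J. Geom. Anal. 26 (2016).

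[ZY] X. Zhou, D. Ye, *On the $m$th order $p$-affine capacity*, arXiv:2505.12573.
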